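\documentclass{report}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\atoms}{\mathbb{A}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\names}{\mathcal{N}}
\newcommand{\atom}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Bounded crossing is weaker than bounded communication over infinite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

\section*{Limiting the flow of information}

Regular languages need little communication. When a word is cut in two, a constant number of bits sent across the cut is enough to decide membership. There are several ways of turning this observation into a model, and over finite alphabets they all give the regular languages. This paper is about infinite alphabets, where letters contain \emph{atoms} that can be stored and tested for equality\footnote{This setting goes back to \cite{KF94}. See \cite{NSV04} for a comparison of the classical models.}. We consider three models:

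\begin{enumerate}
\item \textbf{Protocols.} Alice holds a prefix of the input and Bob holds the rest. Both have unlimited computational power, and they exchange a constant number of bits and atoms. The model was introduced by Boja\'nczyk, Lopez, Stefa\'nski and Yaghoubi \cite{BLSY26} as a machine-independent notion of regularity.

\item \textbf{Unambiguous automata.} These are one-way nondeterministic register automata with at most one accepting run on each word\footnote{See \cite[Section~5]{Col15}.}. It is proved in \cite{BLSY26} that their languages have protocols, and it is conjectured there that the converse holds too.

\item \textbf{Bounded-crossing automata.} These are two-way deterministic register automata that visit each position a bounded number of times\footnote{For this restriction, \cite{BLSY26} refers to \cite{NS03}. It was studied for timed automata in \cite{AH92}, and it is mentioned as an idea for research in a footnote of \cite[Section~2.3.5]{Ste24}.}. Their languages have protocols, since the players can hand the state to each other whenever the head crosses the cut.
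\end{enumerate}

The authors of \cite[Section~6]{BLSY26} state that they believe the third model can be equivalent to the first. This would give a deterministic machine for protocols. It would also give a determinization theorem for unambiguous register automata. We show that both statements are false, and that no finite number of preprocessing passes can repair them.

\section*{Counting uses}

A related notion is the single-use restriction of \cite{BS20,Ste24}, under which reading a register empties it. The restriction turns the behaviour of a machine on an infix into a decision tree of bounded depth. As a result, single-use two-way transducers visit each position a bounded number of times, and they are closed under composition\footnote{See \cite[Sections~2.2.4 and~4.2]{Ste24}.}.

The bounded-crossing model keeps the bound on visits and drops the restriction that caused it. We analyse the model by counting uses of functions that are hidden in the equalities between parts of the input. Each visit to such a part is a shallow decision tree over these functions, so a machine with few crossings can use each function only a few times. We then build a chain of values in which every value is needed \emph{twice}, first in one order and later in the opposite order. The machine has too little memory to keep the values and too few uses to recompute them. A nondeterministic automaton avoids the problem by choosing the values as it goes.

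\subsection*{Contributions}

A \emph{pipeline} is a finite sequence of two-way deterministic register transducers, each of which reads the output of the previous one. A two-way automaton is a pipeline of length one.

\begin{theorem}\label{thm:main}
There is a language $L$ such that:
\begin{enumerate}
\item $L$ has a protocol with four messages, and it is recognized by an unambiguous register automaton that does not guess atoms;
\item for every pipeline that recognizes $L$ there are $\varepsilon>0$ and infinitely many inputs $w$ on which some transducer of the pipeline visits a single position at least $|w|^{\varepsilon}$ times.
\end{enumerate}
In particular, bounded-crossing automata are strictly weaker than protocols.
\end{theorem}

The theorem also rules out an Elgot--Mezei theorem for unambiguous register automata. Over finite alphabets, unambiguous computation can be replaced by two deterministic passes in opposite directions \cite{EM65}. For $L$, no fixed number of passes is enough. Two further results show that the single-use restriction makes a difference to compositions.

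\begin{theorem}\label{thm:hierarchy}
For every $r\geq 1$, some language is recognized by a bounded-crossing pipeline of length $r+1$ and by no bounded-crossing pipeline of length $r$.
\end{theorem}

\begin{theorem}\label{thm:su}
If $f$ is computed by a single-use two-way transducer and $g$ by a bounded-crossing transducer, then $g\circ f$ is computed by a bounded-crossing transducer.
\end{theorem}

We do not settle the other conjecture of \cite{BLSY26}, which says that protocols are equivalent to unambiguous automata.

The closest earlier negative result known to us is that streaming transducers with data registers are not closed under composition \cite[Proposition~4]{AC11}. It concerns a one-way model. Over finite alphabets, two-way transducers do compose \cite{HU67,CJ77}, with a number of visits that depends on the number of states.

Two ingredients of our proof come from other fields. The cost of traversing a chain backwards with few checkpoints is a classical topic in automatic differentiation \cite{Gri92} and in cryptography \cite{CJ02}; Lemma~\ref{lem:many} is a version of that trade-off. Reading stored values off a run by looking at its future queries to a random function is the technique of \cite{DNW05,DKW11}; Lemma~\ref{lem:few} adapts it. What we add is the language, the translation of register machines into query algorithms, and the treatment of arbitrary pipelines.

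\chapter{The models and the language}

In this chapter we define the models and the language $L$, and we prove the first item of Theorem~\ref{thm:main}.

\section{Sets with atoms}

Fix a countably infinite set $\atoms$ of atoms. We use the vocabulary of sets with atoms from \cite[Chapter~1]{Ste24}. A function is \emph{equivariant} if it commutes with permutations of $\atoms$, and $\supp(x)$ is the least set of atoms that supports $x$. A reader who prefers registers can take every orbit-finite set to be of the form $\atoms^{k_1}+\dots+\atoms^{k_m}$, and $\supp(x)$ to be the set of atoms that occur in $x$. We need two facts\footnote{See \cite[Sections~1.2.1 and~1.3.2]{Ste24}. The second fact follows from the support-reflecting representation of an orbit-finite set by tuples of atoms.}:
\begin{enumerate}
\item If $f$ is equivariant, then $\supp(f(x))\subseteq\supp(x)$.
\item For every orbit-finite set $Q$ there are $k,C\geq 1$ such that every element of $Q$ has a support of size at most $k$, and every set of $m$ atoms supports at most $C(m+1)^k$ elements of $Q$.
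\end{enumerate}

\section{Machines and protocols}

\begin{definition}
A \emph{two-way transducer} consists of:
\begin{enumerate}
\item orbit-finite input and output alphabets $\Sigma$ and $\Gamma$;
\item an orbit-finite set of states $Q$ and an initial state with empty support;
\item an equivariant transition function
\[
Q\times(\Sigma+\{\vdash,\dashv\})\ \to\ \big(Q\times\{\leftarrow,\mathtt{stay},\rightarrow\}+\mathtt{finish}\big)\times(\Gamma+\epsilon).
\]
\end{enumerate}
On input $w$, it starts at the left end of $\vdash w\dashv$. It must finish without leaving this word, and its result is the concatenation of the letters that it outputs. Every step counts as a visit to the current position. The transducer is \emph{bounded-crossing} if the number of visits to a position is bounded by a constant that does not depend on $w$.
\end{definition}

No single-use restriction is imposed here: a state may keep an atom for any time and compare it any number of times.

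\begin{definition}
A \emph{pipeline of length $r$} is a sequence $T_1,\dots,T_r$ of two-way transducers, where $T_{t+1}$ reads the output of $T_t$. It accepts if the output of $T_r$ is nonempty. Its \emph{crossing number} on $w$ is the largest number of visits that one of its transducers pays to one position, when $T_1$ is given $w$. It is \emph{bounded-crossing} if all of its transducers are.
\end{definition}

In a \emph{protocol}, the input is split as $w=uv$, with $u$ given to Alice and $v$ to Bob. They take turns to send a fixed number of messages from an orbit-finite set. Each message is an equivariant function of the sender's word and of the earlier messages. The last message says whether $w$ is in the language, and it must be correct for every split.

A nondeterministic register automaton \emph{does not guess atoms} if every atom that it stores comes from its previous state or from the current letter.

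\section{The language}

The alphabet is\footnote{Letters with four atoms are only a convenience, and each of them can be spread over four positions. The automaton then uses a few more registers, and Alice adds an unfinished letter to her first message. The lower bound is inherited, because spreading the letters is one more pass in a pipeline.}
\[
\Sigma=\atoms+\atoms^4+\{\#,\$\}.
\]
A letter from $\atoms^4$ is called an \emph{entry} and is written $(p,q\mapsto p',q')$. A \emph{block} is the letter $\#$ followed by a list of entries. A \emph{segment} is a nonempty list of blocks followed by $\$$. A word is \emph{well-formed} if it has the shape
\[
\underbrace{e}_{\textrm{an atom}}\ \ \underbrace{s_1\ s_2\ \cdots\ s_r}_{\textrm{segments}}\ \ \underbrace{z}_{\textrm{a list of atoms}}.
\]
A segment with blocks $1,\dots,n$ transforms an atom $e$, called the \emph{key}, into a new key. This takes two steps:
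\begin{enumerate}
\item \textbf{Going left.} Let $b_n=e$. For $i=n,\dots,1$, find the last entry of block $i$ whose second component is $b_i$, and let $b_{i-1}$ be its fourth component.
\item \textbf{Going right.} Let $a_0=e$. For $i=1,\dots,n$, find the last entry of block $i$ that begins with $(a_{i-1},b_i)$, and let $a_i$ be its third component.
\end{enumerate}
The new key is $a_n$. If one of the required entries does not exist, the transformation fails.

\begin{definition}
The language $L$ consists of the well-formed words in which, starting from the first letter as the key, all segments succeed one after another and the last key occurs in $z$. We write $L_r$ for the words of $L$ that have exactly $r$ segments.
\end{definition}

\begin{example}
Let us denote atoms by numbers. The following word is in $L_1$:
\[
1\quad \#\ (1,5\mapsto 7,0)\ (1,6\mapsto 8,0)\quad \#\ (7,1\mapsto 2,5)\ (8,1\mapsto 3,5)\quad \$\quad 2\ \ 4
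\]
Going left, we find $b_2=1$, $b_1=5$ and $b_0=0$. Going right, we find $a_0=1$, $a_1=7$ and $a_2=2$. The atom $2$ occurs in the final list. Notice that $b_1$ is used twice, once for $b_0$ and once for $a_1$.
\end{example}

In the next two proofs we ignore well-formedness, which is checked by a finite automaton that does not look at the atoms.

\begin{lemma}\label{lem:ura}
The language $L$ is recognized by an unambiguous register automaton that does not guess atoms.
\end{lemma}
\begin{proof}
The automaton stores the key and an atom $a$, which is set to the key at the start of each segment. In every block it nondeterministically selects one entry $(p,q\mapsto p',q')$ with $p=a$, and it stores $q$ and $p'$. It then checks that:
\begin{enumerate}
\item no later entry of the block begins with $(p,q)$;
\item unless this is the first block of the segment, the last entry of the block with second component $q$ has, as its fourth component, the atom $q$ stored in the previous block.
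\end{enumerate}
Both checks concern only the selected entry and the entries after it. At the end of the block, $a$ is replaced by $p'$. At the end of the segment, the automaton checks that the last stored $q$ is the key, and it makes $a$ the new key. Finally, it looks for the key in $z$.

Consider an accepting run and a segment that it enters with the correct key. By the check at the end of the segment and by the second check, the atoms $q$ stored in the blocks $n,\dots,1$ are $b_n,\dots,b_1$. By the first check and induction on $i$, the entry selected in block $i$ is the one that defines $a_i$. So the run leaves the segment with the correct key. It follows that the input is in $L$ and that all selections are determined by the input. Conversely, if the input is in $L$, then these selections give an accepting run.
\end{proof}

By \cite{BLSY26}, this already implies that $L$ has a protocol. A direct one is short.

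\begin{lemma}\label{lem:protocol}
The language $L$ has a protocol with four messages.
\end{lemma}
\begin{proof}
If Alice's word is empty, she says so and Bob decides alone. Otherwise, she evaluates the segments that she sees in full. She sends the resulting key, or reports a failure, and she says whether the key occurs in her part of $z$. This lets Bob answer, unless both players hold a part of the same segment.

In that case, let $i$ be the last block of the segment whose $\#$ belongs to Alice. Bob computes $b_n,\dots,b_i$. He sends $b_i$ and the result of looking it up in his part of block $i$. Alice can now compute $b_{i-1},\dots,b_0$, and then $a_0,\dots,a_{i-1}$. She sends $a_{i-1}$ and the result of looking up $(a_{i-1},b_i)$ in her part of block $i$. Bob computes $a_i$, evaluates the rest of the word, and announces the answer. A failed computation is reported in the next message.
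\end{proof}

\chapter{The lower bound}

This chapter proves the following lemma, which implies the second item of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
Suppose that a pipeline of length $r$ agrees with $L$ on all well-formed words with $r$ segments. Then there are $\varepsilon>0$ and infinitely many words $w$ on which its crossing number is at least $|w|^\varepsilon$.
\end{lemma}

Here is the plan. In Section~\ref{sec:hard} we hide a family of functions in the input. In Section~\ref{sec:sim} we translate the pipeline into an algorithm that has little memory and uses each function a small number of times. In Section~\ref{sec:query} we show that no such algorithm exists.

Throughout the chapter, $r$ and the pipeline are fixed, and $n$ is an even number that is large enough with respect to them. We put
\[
M=n^8\qquad\textrm{and}\qquad D=\{0,\dots,M-1\}.
\]

\section{Hiding functions in the input}\label{sec:hard}

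For $j\in\{1,\dots,r\}$ and $i\in\{1,\dots,n\}$, consider arbitrary functions
\[
F_{j,i}:D\to D\qquad\textrm{and}\qquad G_{j,i}:D^2\to D.
\]
We call them \emph{oracles}. They define numbers in the same way as segments define atoms. We start with $e_0=0$, and for $j=1,\dots,r$ we put:
\begin{align*}
b_{j,n}&=e_{j-1}, & b_{j,i-1}&=F_{j,i}(b_{j,i}),\\
a_{j,0}&=e_{j-1}, & a_{j,i}&=G_{j,i}(a_{j,i-1},b_{j,i}), & e_j&=a_{j,n}.
\end{align*}

Let us encode the oracles as a word. For every oracle name $H$, every argument $x$ of $H$ and every $y\in D$, fix a distinct atom $\atom{H,x,y}$, and say that its \emph{value} is $y$. Let $A(H)$ be the set of these atoms for a given $H$. Let $A(G_{0,n})$ consist of one further atom, whose value is $0$. We write $\names$ for the set of all these atoms. It does not depend on the choice of the oracles, and $|\names|<M^4$.

Block $i$ of segment $j$ has a left set and a right set of atoms:
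\[
\textrm{left: }
\begin{cases}
A(G_{j,i-1}) & \textrm{if } i>1\\
A(G_{j-1,n}) & \textrm{if } i=1
\end{cases}
\qquad
\textrm{right: }
\begin{cases}
A(F_{j,i+1}) & \textrm{if } i<n\\
A(G_{j-1,n}) & \textrm{if } i=n.
\end{cases}
\]
The block has one entry for each $p$ in the left set and $q$ in the right set, listed in a fixed order. If $p$ has value $x$ and $q$ has value $y$, then this entry is
\[
\big(p,\ q\ \mapsto\ \atom{G_{j,i},(x,y),G_{j,i}(x,y)},\ \atom{F_{j,i},y,F_{j,i}(y)}\big).
\]
We say that the block \emph{owns} the oracles $F_{j,i}$ and $G_{j,i}$. The first letter of the word is the atom from $A(G_{0,n})$. The final list consists of all atoms in $A(G_{r,n})$ that have an even value.

We call the result a \emph{hard word}. A block has at most $M^6$ entries, so the length of a hard word is between $n$ and $n^{50}$. When the word is evaluated, every atom produced by a block belongs to the left or right set in which it is looked up next. So no lookup fails, and the values of the atoms found are the numbers $b_{j,i}$ and $a_{j,i}$. This proves:

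\begin{claim}\label{claim:parity}
A hard word belongs to $L$ if and only if $e_r$ is even.
\end{claim}

Observe that a block, taken alone, looks the same for all oracles up to a permutation of atoms. The oracles are visible only in the equalities between different parts of the word.

\section{Pipelines $\subseteq$ Staged algorithms}\label{sec:sim}

A \emph{query} asks for the value of one oracle on one argument.

\begin{definition}
A \emph{staged algorithm} is a deterministic procedure that asks queries in $r$ consecutive stages. The \emph{record} of a stage is the list of its queries and their answers. The algorithm has a finite set of \emph{memory states}, and it obeys the following rules:
\begin{enumerate}
\item The memory state at the start of a stage depends on the records of the earlier stages.
\item The next action is to ask a query or to end the stage. It depends on those records and on the memory state.
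\item After a query, the new memory state depends on those records, on the old memory state and on the answer.
\item The final result depends on the records of all stages.
\end{enumerate}
The dependencies are given by arbitrary functions. The algorithm has \emph{$u$-fold use} if, for every choice of oracles, each stage queries each oracle at most $u$ times.
\end{definition}

So a stage can see everything that the earlier stages have learned, but it knows its own past only through its memory state.

Let $k$ and $C$ be constants as in the second fact about sets with atoms, large enough for the state sets of all transducers in the pipeline.

\begin{lemma}\label{lem:sim}
Suppose that the pipeline has crossing number at most $c$ on all hard words, where $(2c)^r\leq n$. Then the parity of $e_r$ is computed by a staged algorithm with $2k(2c)^r$-fold use and at most $M^{6k+2}$ memory states.
\end{lemma}

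\begin{proof}
Stage $t$ simulates the transducer $T_t$. It cannot afford to learn all atoms in its input, so it works with placeholders, in the spirit of \cite[Section~1.3.3]{Ste24}.

For every oracle $H$ and argument $x$, fix a distinct atom $[H,x]$ outside $\names$. We call it a \emph{placeholder}. Let $\theta$ be the function that sends $[H,x]$ to $\atom{H,x,H(x)}$ and fixes $\names$. A set of placeholders and atoms from $\names$ is \emph{safe} if it never contains both $[H,x]$ and an atom of the form $\atom{H,x,y}$. On a safe set, $\theta$ is injective, so it agrees with a permutation of $\atoms$. Therefore $\theta$ can be applied to any object with a safe support, and on such objects it commutes with equivariant functions.

To \emph{resolve} a placeholder $[H,x]$ in such an object means to query $H(x)$ and to replace the placeholder by $\atom{H,x,H(x)}$. This keeps the support safe and does not change the image under $\theta$. A \emph{template} is a word with a safe support. It represents its image under $\theta$.

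\begin{claim}\label{claim:visit}
Suppose that $T_t$ enters an infix of its input in a state $q$ with $\supp(q)\subseteq\names$, and that we know a template $v$ for this infix. Using at most $2k$ queries, we can compute how the transducer leaves the infix or finishes, its state at that moment, and a template for the output produced in the meantime. The queries, and the placeholders of the new template, all come from placeholders of $v$.
\end{claim}
\begin{proof}
For each atom $\atom{H,x,y}$ in $\supp(q)$ such that $[H,x]$ occurs in $v$, resolve this placeholder in a copy of $v$. This takes at most $k$ queries and gives a template $v'$ for which $\supp(q)\cup\supp(v')$ is safe.

Now run $T_t$ on $v'$ from the state $q$, treating placeholders as ordinary atoms. Since $\theta(q)=q$ and the transition function is equivariant, the real run is the image of this run under $\theta$. The output and the last state of our run are supported by $\supp(q)\cup\supp(v')$. So the output is a template for the real output. The real last state is obtained by resolving the at most $k$ placeholders in our last state.
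\end{proof}

We divide the input of each transducer into nonempty \emph{pieces}, and we maintain the invariant that templates for the pieces read by $T_t$ are determined by the records of the stages before $t$. The two end markers are always pieces of their own.

For $T_1$, the other pieces are the first letter, the blocks, the letters $\$$ and the final list. The template of a block has placeholders in the third and fourth components of its entries. It does not depend on the oracles. Its support is safe, because the left and right sets of a block do not come from the oracles that it owns. The remaining pieces have no placeholders.

Stage $t$ follows the run of $T_t$, applying Claim~\ref{claim:visit} each time the head enters a piece. All real states are supported by $\names$, since equivariant functions do not create atoms. The nonempty outputs produced by these applications, taken in order, become the pieces for $T_{t+1}$. Stage $t$ does not store them. They can be recovered by replaying the records of stages $1,\dots,t$, which preserves the invariant. In the same way, the records of all stages tell us whether $T_r$ has a nonempty output. By Claim~\ref{claim:parity}, this gives the parity of $e_r$.

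Let us count the uses. Entering a piece means visiting its first or last position, so a piece is entered at most $2c$ times and gives rise to at most $2c$ new pieces. Hence the input of $T_t$ has at most $(2c)^{t-1}$ pieces that descend from a given block, and they are entered at most $(2c)^t$ times in total. Only these pieces contain placeholders for the oracles owned by that block. So stage $t$ queries each oracle at most $2k(2c)^t$ times.

It remains to count the memory states. The input of $T_1$ has $rn+r+4$ pieces, and each transducer multiplies the number of pieces by at most $4c$. Since $(2c)^r\leq n$, there are never more than $M$ pieces. The memory state consists of:
\begin{enumerate}
\item the number of the current piece and the side from which it was entered;
\item the state in which it was entered;
\item the answers received since then, of which there are at most $2k$.
\end{enumerate}
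Together with the earlier records, this is enough to continue the simulation up to the next query. The number of memory states is at most
\[
2M\cdot CM^{4k}\cdot(M+1)^{2k}\ \leq\ M^{6k+2}.
\]
In situations that arise for no choice of oracles, the algorithm ends the stage.
\end{proof}

\section{A lower bound for staged algorithms}\label{sec:query}

From now on there are no atoms. The goal of this section is the following lemma.

\begin{lemma}\label{lem:query}
Fix $d\geq 1$ and let $s=2d+2$. If $n$ is large enough and $(u+2)^s<n$, then no staged algorithm with $u$-fold use and at most $M^d$ memory states computes the parity of $e_r$.
\end{lemma}

Suppose that such an algorithm exists. There are $r$ stages and $2rn$ oracles, and $u\leq n$, so the algorithm always asks at most
\[
N=2r^2n^2
\]
queries. We choose the oracles independently and uniformly at random. We first show that some stage has to evaluate a whole segment by itself. Then we show that this stage must remember $s$ values at the same moment, and finally that this is unlikely.

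\subsection{The order of the queries}

The \emph{proper query} of $F_{j,i}$ has the argument $b_{j,i}$, and the proper query of $G_{j,i}$ has the argument $(a_{j,i-1},b_{j,i})$.

\begin{lemma}\label{lem:order}
With probability at least $1-4rnN/M$, the proper queries of the following oracles are all asked, and their first occurrences come in this order:
\[
F_{1,n},\dots,F_{1,2},\ G_{1,1},\dots,G_{1,n},\quad\dots,\quad F_{r,n},\dots,F_{r,2},\ G_{r,1},\dots,G_{r,n}.
\]
\end{lemma}
\begin{proof}
Take an oracle $H$. Its proper argument $x$ is determined by the other oracles. Fix those oracles and all values of $H$ except for $H(x)$. The queries asked before the first proper query of $H$, or all queries if there is none, are now fixed as well. Their arguments contain at most $2N$ numbers, and $H(x)$ is still uniform in $D$. So $H(x)$ is one of these numbers with probability at most $2N/M$. With the probability from the statement, this happens for none of the $2rn$ oracles.

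Assume that this is the case. The proper query of $G_{r,n}$ is always asked, since otherwise we could change the parity of its answer without changing the run. For any two neighbours in the list, the proper argument of the later one contains the answer to the proper query of the earlier one. So, going through the list backwards, we see that each proper query is asked, and that it is first asked before the next one.
\end{proof}

\begin{claim}\label{claim:onestage}
If the conclusion of Lemma~\ref{lem:order} holds, then there are $j$ and $t$ such that the first proper queries of $F_{j,n},\dots,F_{j,2},G_{j,1},\dots,G_{j,n}$ all belong to stage $t$.
\end{claim}
\begin{proof}
Otherwise, a new stage begins inside each of the $r$ parts of the list, which requires $r+1$ stages.
\end{proof}

\subsection{Many values have to be remembered}

For a given segment $j$, we drop the index $j$ and write $F_i$, $G_i$, $b_i$. For $i\in\{1,\dots,n-1\}$, we say that:
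\begin{enumerate}
\item the query $F_{i+1}(b_{i+1})$ \emph{produces} $b_i$;
\item the query $F_i(b_i)$, and every query of the form $G_i(x,b_i)$, \emph{uses} $b_i$.
\end{enumerate}
Number the queries of a stage, and call these numbers \emph{times}. We say that $b_i$ is \emph{remembered at time $\tau$} if, in the part of the stage strictly after $\tau$, there is a use of $b_i$ that comes before all productions of $b_i$.

\begin{lemma}\label{lem:many}
Let $j$ and $t$ be as in Claim~\ref{claim:onestage}. At some time in stage $t$, at least $s$ of the values $b_1,\dots,b_{n-1}$ are remembered.
\end{lemma}
\begin{proof}
Let $\tau_i$ be the time of the first proper query of $G_i$. It uses $b_i$, and we have $\tau_1<\dots<\tau_{n-1}$. Define
\[
\ell_0=1\qquad\textrm{and}\qquad \ell_m=(u+1)\ell_{m-1}+1.
\]
Since $\ell_s\leq(u+2)^s\leq n-1$, it is enough to prove the following claim.

\begin{claim}
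For every interval $I\subseteq\{1,\dots,n-1\}$ of size $\ell_m$, there is a time $\tau$ with $\tau_{\min I}\leq\tau\leq\tau_{\max I}$ at which at least $m$ of the values $b_i$ with $i\in I$ are remembered.
\end{claim}

We use induction on $m$, where the case $m=0$ is trivial. For $m>0$, split $I$ into consecutive intervals $I_1,\dots,I_{u+1}$ of size $\ell_{m-1}$, followed by one last element $h$. Let $\sigma_1,\dots,\sigma_{u+1}$ be the times that the induction assumption gives for these intervals.

Take some $I_p$, and let $i=\max I_p+1$. If one of $b_i,\dots,b_h$ is remembered at time $\sigma_p$, then we are done. Suppose that none of them is. The value $b_i$ is used at time $\tau_i>\sigma_p$, so it is produced strictly between $\sigma_p$ and $\tau_i$. If $i<h$, then this production is a use of $b_{i+1}$, so $b_{i+1}$ is also produced strictly between $\sigma_p$ and $\tau_i$. Continuing in this way, we find a production of $b_h$ strictly between $\sigma_p$ and $\tau_i$.

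For $p\leq u$ we have $\tau_i\leq\sigma_{p+1}$, so these periods are disjoint for different $p$. If no $p$ finished the proof, then $F_{h+1}$ would be queried $u+1$ times in one stage, which contradicts $u$-fold use.
\end{proof}

\subsection{Few values can be remembered}

For a stage $t$ and a memory state $\mu$, define the \emph{restarted run} as follows. Run stages $1,\dots,t-1$ as usual. Then run stage $t$ from the memory state $\mu$ instead of its initial one, and stop it after at most $N$ queries. The restarted run has at most $2N$ queries.

\begin{lemma}\label{lem:few}
Fix a segment $j$, a stage $t$, a memory state $\mu$ and a set $J\subseteq\{1,\dots,n-1\}$ of size $s$. The following event has probability at most $(2N/M)^s$: for every $i\in J$, the restarted run has a use of $b_i$ that comes before all of its productions of $b_i$.
\end{lemma}
\begin{proof}
Fix all oracles other than $F_2,\dots,F_n$ in segment $j$. This fixes $b_n$. We generate the remaining oracles in a different way. Choose functions $F'_2,\dots,F'_n$ and numbers $b_1,\dots,b_{n-1}$, independently and uniformly. Let $F_{i+1}$ be the function $F'_{i+1}$ with its value at $b_{i+1}$ changed to $b_i$. The oracles obtained in this way are independent and uniform, and the chosen numbers are indeed their values $b_i$.

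Fix the functions $F'_i$ and the numbers $b_i$ with $i\notin J$. What remains random is the tuple $(b_i)_{i\in J}$, which is uniform in $D^s$. It is enough to show that the event holds for at most $(2N)^s$ tuples.

For a tuple that satisfies the event, let $\nu_i$ be the position of the first use of $b_i$ in the restarted run. We show that the numbers $(\nu_i)_{i\in J}$ determine the tuple. To this end, we replay the restarted run. On reaching position $\nu_i$, we read $b_i$ from the argument of the query. The only queries whose answers are not fixed in advance have the form $F_{i+1}(x)$ with $1\leq i<n$. We answer them in two steps:
\begin{enumerate}
\item We decide whether $x=b_{i+1}$. If $i+1\notin J$, or if position $\nu_{i+1}$ has been reached, then we know $b_{i+1}$. Otherwise $x\neq b_{i+1}$, since the query would be a use of $b_{i+1}$ before the first one.
\item If $x\neq b_{i+1}$, the answer is $F'_{i+1}(x)$. If $x=b_{i+1}$, the query produces $b_i$, and we already know this number: either $i\notin J$, or position $\nu_i$ has been passed.
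\end{enumerate}
So the replay recovers the whole tuple. There are at most $(2N)^s$ choices of $(\nu_i)_{i\in J}$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Lemma~\ref{lem:query}]
Suppose that the conclusion of Lemma~\ref{lem:order} holds. Take $j$ and $t$ from Claim~\ref{claim:onestage} and a time $\tau$ from Lemma~\ref{lem:many}. Let $\mu$ be the memory state after time $\tau$, and let $J$ be the indices of $s$ remembered values. The restarted run consists of the stages before $t$, followed by the part of stage $t$ after $\tau$. By the choice of $j$ and $t$, the stages before $t$ produce none of $b_1,\dots,b_{n-1}$. So the event from Lemma~\ref{lem:few} holds for these $j$, $t$, $\mu$ and $J$.

For large $n$, we have $2Nn/M=4r^2n^{-5}\leq M^{-1/2}$. Hence the probability that the event holds for some $j$, $t$, $\mu$ and $J$ is at most
\[
r^2\cdot M^d\cdot n^s\cdot(2N/M)^s\ \leq\ r^2M^{d-s/2}\ =\ r^2/M.
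\]
By Lemma~\ref{lem:order}, the same probability is at least $1-8r^3n^{-5}$. For large $n$, this is a contradiction.
\end{proof}

\section{Back to pipelines}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $d=6k+2$, $s=2d+2$ and $c=n^{1/(2rs)}$. Suppose that the crossing number is at most $c$ on all hard words for $n$. For large $n$ we have $(2c)^r\leq n$, so Lemma~\ref{lem:sim} gives a staged algorithm with at most $M^d$ memory states and $u$-fold use, where
\[
u=\lfloor 2k(2c)^r\rfloor=O\big(n^{1/(2s)}\big).
\]
Then $(u+2)^s=O(\sqrt n)$, which contradicts Lemma~\ref{lem:query}.

So for every large even $n$, there is a hard word $w$ with crossing number greater than $c$. Since $n\leq|w|\leq n^{50}$, we can take $\varepsilon=1/(100rs)$.
\end{proof}

Together with Lemmas~\ref{lem:ura} and~\ref{lem:protocol}, this proves Theorem~\ref{thm:main}.

It is worth noting that the lower bound also holds if the atoms are rational numbers and the transducers can compare them for order. It suffices to choose the atoms so that, for each $H$ and $x$, the placeholder $[H,x]$ and all atoms $\atom{H,x,y}$ lie in an interval reserved for this pair. Then $\theta$ is increasing on every safe set, so it agrees there with an automorphism of $(\mathbb{Q},<)$. The rest of the proof is unchanged.

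\chapter{Compositions}

In this chapter we compare two ways of extending a pipeline. One more multiple-use transducer always adds power, while a single-use transducer placed in front adds none.

\section{Multiple-use passes form a hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
By Lemma~\ref{lem:lower}, no bounded-crossing pipeline of length $r$ recognizes $L_r$. Let us construct one of length $r+1$.

A transducer that knows the key of a segment can \emph{prepare} this segment. It outputs the key, walks to the end of the segment, and reads the segment from right to left, computing $b_n,\dots,b_0$. On the way it outputs every letter that it reads, pairing each entry of block $i$ with $b_i$. Then it outputs a separator and a copy of everything that follows the segment.

A transducer that receives a prepared segment can compute the next key. It reads the key, and then it reads the prepared segment from right to left. In this way it meets the blocks in their original order, with $b_i$ written next to each entry of block $i$, and it computes $a_1,\dots,a_n$.

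The transducer $T_1$ checks that the input is well-formed and has $r$ segments, and it prepares the first one. For $2\leq t\leq r$, the transducer $T_t$ computes the key after segment $t-1$ and prepares segment $t$. Finally, $T_{r+1}$ computes the last key and looks for it in $z$. A transducer among $T_1,\dots,T_r$ that detects a failure outputs a special letter. Each later one looks for this letter in a preliminary sweep and passes it on, except for $T_{r+1}$, which then outputs nothing. Every transducer makes a constant number of sweeps.
\end{proof}

\section{Single-use passes can be absorbed}

We use the decomposition theorem for single-use two-way transducers\footnote{See \cite{BS20} or \cite[Sections~4.1.4 and~4.2]{Ste24}. We have split Mealy machines over finite alphabets further, using the classical Krohn--Rhodes theorem.}. It says that every function computed by such a transducer is a sequential composition of the following \emph{primes}:
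\begin{enumerate}
\item an equivariant letter-to-word homomorphism, or appending an end marker;
\item reversing, or duplicating, every maximal infix without a given separator;
\item replacing each element of a finite group by the product of the prefix that ends in it;
\item \emph{bit propagation}: every position holds a bit or $\epsilon$, and it receives the nearest bit to its left, if there is one;
\item \emph{single-use atom propagation}: every position holds an atom, $\downarrow$ or $\epsilon$. A position with $\downarrow$ receives the nearest letter other than $\epsilon$ to its left, provided that this letter is an atom. All other positions receive $\epsilon$.
\end{enumerate}
The last three primes act on one component of a product alphabet and leave the other component unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:su}]
By induction on the length of the decomposition, we can assume that $f$ is a prime. Let $T$ be a transducer for $g$ that visits each position at most $c$ times. We simulate the run of $T$ on $f(w)$ while walking on $w$. The simulations follow \cite[Section~4.2.2]{Ste24}, and we check that they make $O(c)$ visits to each position.
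\begin{enumerate}
\item The images of letters under a homomorphism have bounded length, so the offset inside an image can be kept in the state. A letter with an empty image is passed only when $T$ crosses the corresponding cut. An end marker is simulated at $\dashv$.

\item For reversal, we move in the opposite direction inside each infix. For duplication, the state says which copy we are in. When $T$ enters or leaves an infix, or passes between its two copies, we may have to walk to the other end of the infix. This happens $O(c)$ times for each infix.

\item The prefix product is kept in the state. When moving left, we update it using the inverse in the group.

\item The propagated bit is kept in the state. It is easy to update, except when we move left onto a position that holds a bit. In that case we make a \emph{detour}: we walk left to the nearest letter other than $\epsilon$, or to $\vdash$, read it, and walk right to the nearest letter other than $\epsilon$. This brings us back to where we started. A position is covered only by its own detours and by those of the nearest such letter to its right, and each letter starts at most $c$ detours.

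\item At every visit to $\downarrow$, we make the same detour to fetch the atom, and the same count applies. This is where single use matters. The atom is consumed by the first $\downarrow$ after it, so no later position needs to go back for it.
\end{enumerate}
\end{proof}

\chapter*{Further work}

We close with three questions that our results leave open.

\begin{description}
\item[1. Protocols and unambiguous automata.] The language $L$ belongs to both classes, so it does not bear on the conjecture of \cite{BLSY26} that they are equal.

\item[2. Single-use cells.] Our lower bound relies on the fact that a transducer cannot read its own output. Suppose that a deterministic machine could leave an atom in a tape cell and collect it later, once. It could then recognize $L$ with a bounded number of visits, by leaving $b_i$ in block $i$ on its way left and collecting it on its way right. This suggests a new candidate for a deterministic model, namely the bounded-visit Turing machines of \cite{Hen65}, extended with atoms. We do not know whether they recognize every language that has a protocol.

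\item[3. The exponent.] For a pipeline of $r$ transducers with $k$ registers each, our proof gives $\varepsilon=\Omega(1/(kr))$, and we have not tried to optimize it. We do not know whether, for every $\varepsilon>0$, the language $L$ is recognized by a two-way automaton with crossing number $O(|w|^\varepsilon)$.
\end{description}

\begin{thebibliography}{BLSY26}

\bibitem[A\v{C}11]{AC11}
Rajeev Alur and Pavol \v{C}ern\'y.
\newblock Streaming transducers for algorithmic verification of single-pass list-processing programs.
\newblock In {\em POPL}, 2011.

\bibitem[AH92]{AH92}
Rajeev Alur and Thomas~A. Henzinger.
\newblock Back to the future: towards a theory of timed regular languages.
\newblock In {\em FOCS}, 1992.

\bibitem[BLSY26]{BLSY26}
Miko{\l}aj Boja\'nczyk, Aliaume Lopez, Rafa{\l} Stefa\'nski, and Omid Yaghoubi.
\newblock Regularity as seen by Alice and Bob.
\newblock arXiv:2607.13782, 2026.

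\bibitem[BS20]{BS20}
Miko{\l}aj Boja\'nczyk and Rafa{\l} Stefa\'nski.
\newblock Single-use automata and transducers for infinite alphabets.
\newblock In {\em ICALP}, 2020.

\bibitem[CJ77]{CJ77}
Michal Chytil and Vojt\v{e}ch J\'akl.
\newblock Serial composition of 2-way finite-state transducers and simple programs on strings.
\newblock In {\em ICALP}, 1977.

\bibitem[CJ02]{CJ02}
Don Coppersmith and Markus Jakobsson.
\newblock Almost optimal hash sequence traversal.
\newblock In {\em Financial Cryptography}, 2002.

\bibitem[Col15]{Col15}
Thomas Colcombet.
\newblock Unambiguity in automata theory.
\newblock In {\em DCFS}, 2015.

\bibitem[DKW11]{DKW11}
Stefan Dziembowski, Tomasz Kazana, and Daniel Wichs.
\newblock One-time computable self-erasing functions.
\newblock In {\em TCC}, 2011.

\bibitem[DNW05]{DNW05}
Cynthia Dwork, Moni Naor, and Hoeteck Wee.
\newblock Pebbling and proofs of work.
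\newblock In {\em CRYPTO}, 2005.

\bibitem[EM65]{EM65}
Calvin~C. Elgot and Jorge~E. Mezei.
\newblock On relations defined by generalized finite automata.
\newblock {\em IBM Journal of Research and Development}, 9(1), 1965.

\bibitem[Gri92]{Gri92}
Andreas Griewank.
\newblock Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation.
\newblock {\em Optimization Methods and Software}, 1(1), 1992.

\bibitem[Hen65]{Hen65}
Frederick~C. Hennie.
\newblock One-tape, off-line Turing machine computations.
\newblock {\em Information and Control}, 8(6), 1965.

\bibitem[HU67]{HU67}
John~E. Hopcroft and Jeffrey~D. Ullman.
\newblock An approach to a unified theory of automata.
\newblock {\em Bell System Technical Journal}, 46(8), 1967.

\bibitem[KF94]{KF94}
Michael Kaminski and Nissim Francez.
\newblock Finite-memory automata.
\newblock {\em Theoretical Computer Science}, 134(2), 1994.

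\bibitem[NS03]{NS03}
Frank Neven and Thomas Schwentick.
\newblock On the power of tree-walking automata.
\newblock {\em Information and Computation}, 183(1), 2003.

\bibitem[NSV04]{NSV04}
Frank Neven, Thomas Schwentick, and Victor Vianu.
\newblock Finite state machines for strings over infinite alphabets.
\newblock {\em ACM Transactions on Computational Logic}, 5(3), 2004.

\bibitem[Ste24]{Ste24}
Rafa{\l} Stefa\'nski.
\newblock {\em The single-use restriction for register automata and transducers over infinite alphabets}.
\newblock PhD thesis, University of Warsaw. arXiv:2406.18934, 2024.

\end{thebibliography}

\end{document}
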